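\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\z}{\Theta}
\newcommand{\ls}{|L|}

\begin{document}
\title{Determinant line bundles on moduli spaces of pure sheaves: generating functions and splitting in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $X$ be a toric del Pezzo surface and $L$ an ample line bundle whose curves have genus $g\geq1$. Let $M$ be the moduli space of semistable sheaves of class $(0,L,\chi=0)$, with support map $\pi:M\to\ls$ and theta line bundle $\z$. We compute the generating function $Z^r(t)=\sum_nh^0(M,\z^r(n))t^n$ for all $r$ and all $L$. We prove that $\pi_*\z^r$ is a direct sum of line bundles for every $r$ if and only if $g\leq4$ or the curves are hyperelliptic. It is always such a sum for $r=2$, and once $L$ is large it is never one for $r\geq3$.

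\section{Introduction}
Let $X$ be a smooth complex projective rational surface with canonical class $K$, and let $L$ be ample. Let $M$ be the moduli space of semistable pure sheaves of dimension one with determinant $L$ and Euler characteristic zero. It has a support morphism $\pi:M\to\ls$ and a line bundle $\z$ with fibre $\det R\Gamma(\mf)^{-1}$ at $\mf$. Write $\z^r(n)=\z^r\otimes\pi^*\mo(n)$. Le Potier's Strange Duality conjecture predicts that $H^0(M,\z^r(n))$ is dual to a space of theta functions on the moduli space of rank $r$ sheaves with $c_1=0$ and $c_2=n$. This leads one to study, for $r\geq1$,
\[Z^r(t)=\sum_nh^0(M,\z^r(n))t^n\qquad\text{and}\qquad\mv_r=\pi_*\z^r.\]
We say that $\mv_r$ \emph{splits} if it is a direct sum of line bundles. Let $g$ be the genus of the curves in $\ls$.

Yuan \cite{Y1} studied plane curves and the classes $2G+nF$ on $\mathbb F_0$ and $\mathbb F_1$. That paper proves $\mv_1\simeq\mo$, and for $g\leq2$ it proves that every $\mv_r$ splits and computes $Z^r(t)$. The later papers \cite{Y2,Y3} treat plane curves of any degree for particular pairs $(r,n)$. On the other side of the duality, rank two generating functions were computed by G\"ottsche and Yuan \cite{GY} and by G\"ottsche \cite{Go}, who reached degree $11$ on $\p^2$ and bidegree $(7,7)$ on $\p^1\times\p^1$. G\"ottsche conjectured that $\mv_2$ splits for sufficiently ample $L$ \cite[\S3.2]{Go}.

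In this paper $X$ is a toric del Pezzo surface, that is, $\p^1\times\p^1$ or the blow-up of $\p^2$ in at most three general points. We remove the restriction on the genus and find exactly the linear systems to which Yuan's splitting theorems extend.

\begin{thm}\label{main}
Let $X$ be a toric del Pezzo surface and $L$ an ample class with $g\geq1$.
\begin{enumerate}
\item For every $r\geq1$, $Z^r(t)$ is given by the subtraction-free formula \eqref{formula}.
\item $\mv_2$ splits, with the explicit splitting type \eqref{type}.
\item $\mv_r$ splits for all $r$ if and only if $g\leq4$ or the smooth curves in $\ls$ are hyperelliptic. Otherwise it splits for only finitely many $r$.
\item There is an absolute constant $c$ such that, if $L^2\geq c\,(-K.L)$, then $\mv_r$ splits only for $r\leq2$.
\end{enumerate}
\end{thm}

Statement 2 is the splitting assertion of G\"ottsche's conjecture for these surfaces and $c_1=0$. For plane curves of degree $d$, the theorem says that $\mv_r$ splits when $r\leq2$ or $d\leq4$, and for at most finitely many other pairs $(r,d)$. We do not determine those pairs.

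We degenerate the curves to chains of projective lines and filter the limit of $\mv_r$ by leading monomials in the gluing parameters. The filtration is modelled on the monopole filtration of \cite{BFN}, and \eqref{formula} has the shape of the fermionic formulas of \cite{KR}. Leading terms were used to count sections on Hilbert schemes of points in \cite{Ca}. In the hyperelliptic case we use the graded spaces of theta functions on moduli of Higgs bundles, as in \cite{GP}. The failure of splitting is detected by restricting second order theta functions to the difference variety $C^{(2)}-C^{(2)}$, a construction studied for a single curve in \cite{PP}.

Section 2 collects basic properties of $\mv_r$, and Section 3 describes its degeneration. Section 4 treats in turn the generating function, the three situations where $\mv_r$ splits, and the two where it does not. The Appendix contains a vanishing lemma on projective space.

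\section{Preliminaries}
From now on $X$ and $L$ are as in Theorem \ref{main}, and $l=\dim\ls=g-1-K.L$. Nef classes on $X$ are base point free and have no higher cohomology, and ample classes are very ample. A nef class which is not big is a multiple of a \emph{conic class}, the fibre class of a conic bundle $X\to\p^1$. The line bundle $\z$ is $\pi$-ample and has a canonical section $\theta$, vanishing where $h^0(\mf)\neq0$ \cite[\S3]{Y1}.

We write $H^i_*(\me)=\bigoplus_nH^i(\me(n))$. By Horrocks' theorems, a vector bundle on $\p^l$ splits if and only if $H^i_*=0$ for $0<i<l$, and if and only if its restriction to some plane splits \cite[I.2.3]{OSS}.

\begin{lemma}\label{basic}
The non-integral curves have codimension at least $2$ in $\ls$. The map $\pi$ is flat and $R^i\pi_*\z^r=0$ for $i,r>0$. Hence $\mv_r$ is locally free of rank $r^g$ and commutes with base change. Its local sections are the sections of $\z^r$ on the locus $M^\circ$ of line bundles on integral curves.
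\end{lemma}
\begin{proof}
The vanishing cycles of a Lefschetz pencil are conjugate up to sign and span $H_1(C,\mathbb Q)\neq0$. So all members of the pencil are integral, which proves the first claim.

The stack of semistable sheaves is smooth of dimension $L^2$, and its fibres over $\ls$ have dimension at most $g-1$ \cite[Lemma 2.5, Proposition 2.6]{MS}. So it is flat over $\ls$ and irreducible. The same holds for its good quotient $M$, which has rational singularities \cite{Bo}. Line bundles are dense in the fibres over integral curves \cite{AIK}, so $M-M^\circ$ has codimension at least $2$. Since $M^\circ$ is a torsor under a smooth group scheme, $\omega_M$ is pulled back from $\ls$. Now apply relative Kawamata--Viehweg vanishing.
\end{proof}

\begin{lemma}\label{blowup}
Let $X\to X'$ contract a $(-1)$-curve $E$, and let $L=L'-E$. Then $\mv_r$ is the restriction of the corresponding bundle on $|L'|$ to the hyperplane $\ls$.
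\end{lemma}
\begin{proof}
Integral curves in $\ls$ map isomorphically to their images. So the two vector bundles agree outside codimension $2$.
\end{proof}

\begin{lemma}\label{cases}
The class $N=K+L$ is nef, and one of the following holds.
\begin{enumerate}
\item[(a)] The curves are plane cubics, or $L.F=2$ for a conic class $F$.
\item[(b)] Contractions as in Lemma \ref{blowup} lead to plane quartics or to curves of bidegree $(3,3)$ on $\p^1\times\p^1$.
\item[(c)] The smooth curves are non-hyperelliptic of genus $g\geq5$, and $N=A+A'$ with $A$ nef and big and $A'\neq0$ nef. Either $\chi(A)>\chi(A')$, or $A=A'$ is the pull-back of the class of a line in $\p^2$ and the curves are plane quintics.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h^0(N)=g>0$ and $N.E\geq0$ for all $(-1)$-curves $E$, so $N$ is nef. If $N^2=0$ we get (a). Otherwise contract the $(-1)$-curves with $N.E=0$. Then $N$ is very ample, so the curves are non-hyperelliptic. If $g\leq4$, the polygon of $N$ is the unit triangle or square, which is (b).

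Let $g\geq5$. On $\p^2$ take for $A'$ a line. On the other surfaces a conic class $F$ has degree at most one on each toric curve, so $N-F$ is nef. If it is big, take $A'=F$. If not, then $N=F+kF'$ for a conic class $F'$ with $F.F'=1$. Then $g=2k+2$, so $k\geq2$, and we take $A'=F'$.
\end{proof}

\section{Determinant line bundles on chains of lines}
In this section $X\neq\p^2$. Fix a conic class $F$ and put $a=L.F$. Choose torus coordinates $x,y$ in which $x:X\to\p^1$ is the conic bundle. Its fibres are reduced, so the polygon of $L$ meets each line of height $i=0,\dots,a$ in a lattice segment $[\alpha_i,\alpha_i+b_i]$. The sections of $L$ are
\[f=\sum_{i=0}^ax^{\alpha_i}f_i(x)y^i,\qquad f_i\in H^0(\p^1,\mo(b_i)).\]
The sequence $(b_i)$ is concave and positive, and $g=\sum_{0<i<a}(b_i-1)$. Since $g\geq1$, we have $a\geq2$ and $b_i\geq2$ for $0<i<a$. Let $U\subset\ls$ be the set where $f_i\neq0$ for all $0<i<a$. Its complement has codimension at least $3$. For $0<i<a$ put $D_i=\{f_i=0\}\subset\p^1$; this defines a linear projection $\mathrm{pr}_i:U\to\p^{b_i}$. We set $D_0=D_a=\emptyset$.

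Take the toric degeneration of $X$ given by the convex piecewise linear function with value $\binom i2$ at height $i$. Its central fibre is a chain of ruled surfaces $\p(\mo(b_{i-1})\oplus\mo(b_i))$, $1\leq i\leq a$, glued along disjoint sections. The equation
\[\sum_i\epsilon^{\binom i2}x^{\alpha_i}f_i(x)y^i=0\]
defines a flat family of curves $\mc\to B=U\times\A^1$. For fixed $\epsilon\neq0$ this is the universal curve, up to a linear automorphism of $U$. At $\epsilon=0$ we get the union of the curves
\[P_i=\{f_{i-1}Y_{i-1}+f_iY_i=0\}\]
in the ruled surfaces, where $P_i$ and $P_{i+1}$ are glued along the scheme $D_i$. The derived direct image of $\mo_{P_i}$ on $\p^1$ is $\mo_{\p^1}$, and $P_i=\p^1$ for general $f$.

The stack of line bundles with $\chi=0$ on the fibres of $\mc$ is smooth over $B$. Choose an open substack of finite type containing the line bundles on integral fibres and the finitely many families on which we evaluate sections below. Let $\me$ be the direct image of $\z^r$ from this substack, and put $\me_0=\me/\epsilon\me$. By smoothness, $\me$ and $\me_0$ are torsion-free quasi-coherent sheaves on $B$ and $U$, and sections of $\me$ extend over subsets of codimension $2$. By Lemma \ref{basic}, $\me$ is the pull-back of $\mv_r$ over $\epsilon\neq0$.

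A \emph{type} is an array $\mu=(\mu_{ij})$ of non-negative integers, $0<i<a$, $0\leq j<r$, such that
\[\sum_j\mu_{ij}=b_i,\qquad m_i:=\frac1r\sum_jj\mu_{ij}\in\mathbb Z.\]
For $0\leq j\leq r$ put $u_{0j}=u_{aj}=0$ and
\begin{equation}\label{data}
u_{ij}=\sum_{j'}\min(j,j')\mu_{ij'}-jm_i,\qquad e_{ij}=u_{i-1,j}-2u_{ij}+u_{i+1,j}.
\end{equation}
Then $e_{i0}=e_{ir}=0$. If $k_{ij}=\sum_{j'\geq j}\mu_{ij'}$, then $u_{ij}-u_{i,j-1}=k_{ij}-m_i$. Let $\sigma:\prod_j\p^{\mu_{ij}}\to\p^{b_i}$ be addition of divisors on $\p^1$, and put
\[\mg_\mu=\bigotimes_{0<i<a}\mathrm{pr}_i^*\,\sigma_*\mo(e_{i0},\dots,e_{i,r-1}).\]
This is the direct image of a line bundle on a smooth finite flat cover $U_\mu\to U$. Over a general $f$, the points of $U_\mu$ are the \emph{labellings of type} $\mu$. These are the functions $\lambda:\bigsqcup D_i\to\mathbb Z$ taking the value $j$ exactly $\mu_{ij}$ times on $D_i$. So the ranks of the $\mg_\mu$ add up to $\prod r^{b_i-1}=r^g$.

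\begin{prop}\label{filt}
$\me$ is locally free, and $\me_0$ has a filtration whose successive quotients are the $\mg_\mu$, one for each type.
\end{prop}

We first introduce coordinates. For $m\in\mathbb Z^{a-1}$ put $m_a=0$, $\delta_1=m_1-1$, and $\delta_i=m_i-m_{i-1}+b_{i-1}-1$ for $1<i\leq a$. Let $G_m\to U$ parametrize tuples of nowhere vanishing sections $z_i$ of $\mo(\delta_{i+1}-\delta_i)|_{D_i}$. Gluing the bundles $\mo(\delta_i)$ on the $P_i$ by the $z_i$ gives a line bundle with $\chi=0$. Its cohomology is computed by
\begin{equation}\label{mv}
\bigoplus_iR\Gamma(\p^1,\mo(\delta_i))\to\bigoplus_iH^0(D_i,\mo(\delta_{i+1})),\qquad(s_i)\mapsto(z_is_i-s_{i+1}).
\end{equation}
This identifies $\z$ on $G_m$ with the pull-back of $\bigotimes_i\mo(m_{i+1}-m_i)=\mo_U(-m_1)$.

Work locally on the cover of $U$ on which the points of each $D_i$ are ordered. Let $x_p$ be an affine coordinate of $p\in D_i$, and let $z_p=z_i(p)$. A section $s$ of $\me_0$ has on $G_m$ a Laurent expansion $\sum_\lambda c_\lambda z^\lambda$. The coefficients are regular wherever all the $D_i$ are reduced. Write $\|\lambda\|=\sum\lambda_p^2$, and let $\|\mu\|$ be its value on labellings of type $\mu$.

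\begin{lemma}\label{theta}
On $G_m$ we have $\theta=\sum_I\Omega(I)\prod_{p\in I}z_p$. The sum is over $I=\bigsqcup I_i$ with $I_i\subset D_i$ and $|I_i|=m_i$, and
\[\Omega(I)=\pm\prod_i\frac{\prod_{p\in D_{i-1}-I_{i-1},\ q\in I_i}(x_p-x_q)}{\prod_{p\in D_i-I_i,\ q\in I_i}(x_p-x_q)}.\]
\end{lemma}
\begin{proof}
If some $\delta_i<-1$, both sides vanish. Otherwise expand the determinant of \eqref{mv}. The component $P_i$ contributes the Vandermonde determinant of $(D_{i-1}-I_{i-1})\cup I_i$. Passing to the basis $1,x,x^2,\dots$ of $\mo_{D_i}$ divides by the Vandermonde determinant of $D_i$.
\end{proof}

\begin{lemma}\label{poles}
Let $s=\sum c_\lambda z^\lambda$ be a section of $\me_0$, expanded on $G_m$, and let $\tau=x_p-x_q$.
\begin{enumerate}
\item Let $p,q\in D_i$. If only monomials $z^{\lambda'}$ with $\|\lambda'\|\leq\|\lambda\|$ occur in $s$, then $\tau^{|\lambda_p-\lambda_q|}c_\lambda$ has no pole along $\tau=0$.
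\item Let $p\in D_{i-1}$ and $q\in D_i$. Then $\tau^{\lambda_p-\lambda_q}c_\lambda$ has no pole along $\tau=0$, for every $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work at the generic point of $\tau=0$.

1. Here $z_q$ and $\zeta=(z_p-z_q)/\tau$ are among the coordinates of $G_m$. Take the part of $s$ which has total degree $\lambda_p+\lambda_q$ in $z_p,z_q$ and the exponents of $\lambda$ in the other variables. It is regular. By the hypothesis it equals a unit times a binary form $\Phi(z_p,z_q)$ of degree $k=|\lambda_p-\lambda_q|$. So $\Phi(z_q+\tau\zeta,z_q)$ has regular coefficients, and therefore so does $\tau^k\Phi(z_p,z_q)$.

2. Here the family $P_i$ is the blow-up of the constant family $\p^1$ at the point where the sections $p$ and $q$ meet. Let $R$ be the exceptional curve. Replace $\mo(\delta_i)$ by $\mo(\delta_i)(-R)$, and glue at $p$ and $q$ using the local equation $\tau$ of $R$. For $\tau\neq0$ the new line bundle is the old one with parameters $\tau z_p$ and $\tau^{-1}z_q$. Both terms of \eqref{mv} change by colength one, so the generator of $\z$ changes by a unit. Hence $s(\tau z_p,\tau^{-1}z_q)$ is regular.
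\end{proof}

For $\lambda$ of type $\mu$ put $\Omega_\lambda=\prod_{j=1}^r\Omega(\{p:\lambda_p\geq j\})$. Explicitly,
\begin{equation}\label{omega}
\Omega_\lambda=\pm\prod_i\frac{\prod_{p\in D_{i-1},\ q\in D_i}(x_p-x_q)^{\max(\lambda_q-\lambda_p,0)}}{\prod_{\{p,q\}\subset D_i}(x_p-x_q)^{|\lambda_p-\lambda_q|}}.
\end{equation}
Expand $s$ on the $G_m$ attached to $\mu$, and put $\ell_\mu(s)=c_\lambda/\Omega_\lambda$.

We check that $\ell_\mu(s)$ is a rational section of $\mg_\mu$. The $j$-th factor of $\Omega_\lambda$ is a coefficient of $\theta$ on $G_{k_{\bullet j}}$. There the degree of $z_i$ exceeds its degree on $G_m$ by $e_{ij}-e_{i,j-1}$. The twists by $\mo_U(-1)$ cancel, because $\sum_{j=1}^rk_{1j}=rm_1$. So $\ell_\mu(s)$ takes values in $\bigotimes_i\bigotimes_{p\in D_i}\mo(e_{i,\lambda_p})|_p$, which is the line bundle on $U_\mu$ defining $\mg_\mu$.

\begin{lemma}\label{prod}
For each type $\mu$ there are \'etale local sections of $\me_0$, called products of type $\mu$, with the following properties.
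\begin{enumerate}
\item They vanish on $G_{m'}$ unless $m'_i\geq m_i$ for all $i$.
\item If $z^{\lambda}$ occurs in their expansion on $G_m$, then $\lambda$ has type $\mu$ or $\|\lambda\|<\|\mu\|$.
\item Their images under $\ell_\mu$ are regular and generate $\mg_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose nowhere vanishing sections $\gamma_{ij}$ of $\mo(e_{ij})|_{D_i}$, with $\gamma_{i0}=\gamma_{ir}=1$. Put $\nu_{ij}=u_{ij}-u_{i,j-1}$. For $1\leq j\leq r$, glue the bundles $\mo(\nu_{ij}-\nu_{i-1,j})$ on the $P_i$ by $\gamma_{ij}/\gamma_{i,j-1}$. This gives line bundles $\ml_j$ of total degree zero with $\bigotimes\ml_j\simeq\mo$. The Picard stack is smooth, so they extend \'etale locally over $B$, preserving this relation.

Locally on the base, both $\bigoplus\ml_j$ and $\mo^{\oplus r}$ are extensions of $\mathcal A^{r-1}$ by $(\mathcal A^{-1})^{\oplus(r-1)}$, for $\mathcal A$ sufficiently ample. This gives an isomorphism $\bigotimes_j\z(\mf\otimes\ml_j)\simeq\z(\mf)^r$. It is compatible with the restrictions to $P_i$ and $D_i$ in \eqref{mv}, so on each $G_{m'}$ it does not depend on $z$. Thus
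\[s(\mf)=\prod_{j=1}^r\theta(\mf\otimes\ml_j)\]
is a section of $\me$.

Tensoring by $\ml_j$ sends $G_{m'}$ to $G_{m'-m+k_{\bullet j}}$. Since $k_{ir}=0$, Lemma \ref{theta} gives Statement 1. On $G_m$ the exponents of $s$ are sums of indicator functions of sets $I^1,\dots,I^r$ with $|I^j\cap D_i|=k_{ij}$. For such an exponent $\|\lambda\|=\sum_{j,j'}|I^j\cap I^{j'}|$. This is largest exactly when $I^1\supset\dots\supset I^r$, which gives Statement 2. It also gives, up to a unit,
\[\ell_\mu(s)=\prod_i\prod_{p\in D_i}\gamma_{i,\lambda_p}(p).\]

Take the $\gamma_{ij}$ to be products of general linear functions of $x$. We then obtain all products of general values of the monic equations of the divisors $\{p\in D_i:\lambda_p=j\}$, $j\geq1$. These span $\mo_{U_\mu}$ over $\mo_U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filt}]
Order the types by increasing $\sum m_i$, then by decreasing $\|\mu\|$, breaking ties arbitrarily. Let $\me_0^\mu\subset\me_0$ be the common kernel of the $\ell_{\mu'}$ with $\mu'<\mu$. By Lemma \ref{prod}, the products of type $\mu$ lie in $\me_0^\mu$, and $\ell_\mu(\me_0^\mu)\supset\mg_\mu$.

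By triangularity we can find $r^g$ products which are independent modulo $\epsilon$. Since $\me$ is torsion-free of rank $r^g$, they form a basis of $\me$ at the generic point of $\epsilon=0$. So $\me$ is locally free outside codimension $2$, and hence coherent. It also follows that the common kernel of all the $\ell_\mu$ is zero, and that $\me_0^\mu$ is generically spanned by products of types $\geq\mu$.

By Statements 1 and 2 of Lemma \ref{prod}, a section $s$ of $\me_0^\mu$ therefore contains on $G_m$ only monomials with
\begin{equation}\label{support}
\|\lambda\|\leq\|\mu\|,\qquad\sum_{p\in D_i}\lambda_p=rm_i.
\end{equation}
Lemma \ref{poles} and \eqref{omega} now show that $\ell_\mu(s)$ has no poles. Hence $\ell_\mu(\me_0^\mu)=\mg_\mu$. In particular $\me_0$ is locally free, and so is $\me$.
\end{proof}

\section{Main results}
For plane curves of degree $d$ we use the data of $dH-E$ on $\mathbb F_1$, namely $a=d-1$ and $b_i=d-i$.

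\subsection{All genera and $r\geq1$}
Put $h_k(e)=h^0(\p^k,\mo(e))$. Thus $h_0(e)=1$ for all $e$. For $k>0$ it is $\binom{e+k}k$ when $e\geq0$, and zero otherwise.

\begin{thm}\label{gen}
Let $l'=l+1-\sum_{0<i<a}(b_i+1)$. Then, summing over all types and using \eqref{data},
\begin{equation}\label{formula}
Z^r(t)=\frac1{(1-t)^{l'}}\sum_\mu\ \prod_{i=1}^{a-1}\Big(\sum_{n\in\mathbb Z}t^n\prod_{j=0}^{r-1}h_{\mu_{ij}}(n+e_{ij})\Big).
\end{equation}
\end{thm}

For example, for bidegree $(3,3)$ we get
\[Z^3(t)=\frac{1+10t^2+24t^3+36t^4+8t^5+2t^6}{(1-t)^{16}}.\]
The groups $H^1_*(U,\mg_\mu)$ can be non-zero, so the proof needs the following lemma.

\begin{lemma}\label{zero}
The map $H^1_*(U,\me_0^\mu)\to H^1_*(U,\mg_\mu)$ is zero.
\end{lemma}
\begin{proof}
The cone over $U$ is the product of an affine space and the spaces $\A^{b_i+1}-0$. By the K\"unneth formula, $H^1_*(U,\mg_\mu)$ is a sum of components indexed by pairs $(i,j)$ with $\mu_{ij}=1$. Such a component has $H^1$ in the factor $\p^{\mu_{ij}}$ and $H^0$ in all other factors. Fix a non-zero component. Then $e_{ij'}>e_{ij}$ for every $j'\neq j$ with $\mu_{ij'}>0$.

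Extend $e_{i\bullet}$ and $\mu_{i\bullet}$ with period $r$. For all $j'$ we have
\[e_{i,j'-1}-2e_{ij'}+e_{i,j'+1}\leq2\mu_{ij'}.\]
For $0<j'<r$ this holds because $u_{i\bullet}$ has second difference $-\mu_{ij'}$. For $j'=0$ it follows from $u_{i1}+u_{i,r-1}=b_i-\mu_{i0}$ and the concavity of $(b_i)$. So $e_{i\bullet}$ is concave between consecutive indices with $\mu_{ij'}>0$. Since $b_i\geq2$, both $e_{i,j-1}$ and $e_{i,j+1}$ must exceed $e_{ij}$. The inequality at $j$ then gives
\begin{equation}\label{slope}
e_{i,j+1}-e_{ij}=1.
\end{equation}

Pass to a geometric generic point of the space of the coefficients $f_{i'}$, $i'\neq i$. This flat base change is injective on our component. It turns $\mg_\mu$ into a sum of copies of $\sigma_*\mo(e_{i\bullet})$, indexed by the labellings $\lambda$ of the other $D_{i'}$. Fix one of these labellings, and put
\[T^-=\{q\in D_{i-1}:\lambda_q\leq j\},\qquad T^+=\{q\in D_{i+1}:\lambda_q>j\}.\]
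For a section $s$ of $\me_0^\mu$, let $s'(z_i)$ be the coefficient on $G_m$ of the corresponding monomial in the other $z_{i'}$. Define
\[\tilde z=z_i\,\frac{\prod_{T^-}(x-x_q)}{\prod_{T^+}(x-x_q)},\qquad
\tilde s(\tilde z)=s'(z_i)\,\frac{\prod_{T^-}f_i(x_q)^{\lambda_q}}{\prod_{T^+}f_i(x_q)^{\lambda_q}}.\]
Here $\tilde z$ is a section of $\mo(\kappa)|_{D_i}$, where
\[\kappa=\delta_{i+1}-\delta_i+|T^-|-|T^+|=b_i-2k_{i,j+1}-(e_{i,j+1}-e_{ij}).\]
By \eqref{slope} and $0\leq k_{i,j+1}<b_i$, we have $|\kappa|<b_i$.

By Statement 2 of Lemma \ref{poles}, $\tilde s$ is regular. By \eqref{support}, $s\mapsto\tilde s$ takes values in a sheaf $\mq$ as in Lemma \ref{app}, so $H^1_*(\mq)=0$. Now compose with the map \eqref{lead} for the multiplicities $\mu_{i\bullet}$. By \eqref{omega}, the composite is $\ell_\mu$ multiplied by non-negative powers of $x_p-x_q$, where $p\in D_i$, $\lambda_p\neq j$, and $q\in D_{i\pm1}$. This multiplier is a non-zero section pulled back from the factors other than $\p^{\mu_{ij}}$. So it acts injectively on our component. As the composite is zero on $H^1_*$, the lemma follows.
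\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $X\neq\p^2$. Lemma \ref{zero} and descending induction give $H^1_*(U,\me_0^\mu)=0$ for all $\mu$. So $H^0_*(U,\me_0)$ has the Hilbert series of $\bigoplus H^0_*(U,\mg_\mu)$. By the K\"unneth formula this is the right side of \eqref{formula}.

The sheaf $\me$ is locally free, and the complement of $B$ in $\ls\times\A^1$ has codimension at least $3$. So $H^0(B,\me(n))$ and $H^1(B,\me(n))$ are finite $\mathbb C[\epsilon]$-modules \cite[VIII.2.3]{SGA}. Multiplication by $\epsilon$ is surjective on the second, hence bijective. That module therefore equals $H^1(U,\mv_r(n))\otimes\mathbb C[\epsilon^{\pm1}]$, and finiteness forces it to vanish. Thus $H^1_*(\ls,\mv_r)=0$ and $h^0(\mv_r(n))=h^0(U,\me_0(n))$.

For $X=\p^2$, Lemma \ref{blowup} shows that $H^1(\mv_r(n-1))\to H^1(\mv_r(n))$ is onto for all $n$. Hence $H^1_*(\mv_r)=0$, and $(1-t)Z^r(t)$ is the series of $dH-E$.
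\end{proof}

\subsection{All genera and $r=2$}
\begin{thm}\label{two}
Let $I_i$ run over the subsets of $\{1,\dots,b_i\}$ of even size, for $0<i<a$, and put $I_0=I_a=\emptyset$. Then
\begin{equation}\label{type}
\mv_2\simeq\bigoplus_{I}\mo(-w(I)),\qquad w(I)=\sum_i\#\{k\in I_i:2k>|I_{i-1}|+|I_{i+1}|\}.
\end{equation}
\end{thm}

So $(1-t)^{l+1}Z^2(t)=\sum_It^{w(I)}$. This is $1+21t^2+20t^3+21t^4+t^6$ for plane quintics and $1+10t^2+4t^3+t^4$ for bidegree $(3,3)$, in agreement with \cite{Go}. We use the following elementary fact, for which see also \cite[Theorem 3.3]{Kh}.

\begin{lemma}\label{segre}
Let $0\leq k,s\leq b$ and $\sigma:\p^k\times\p^{b-k}\to\p^b$. Then $\sigma_*\mo(s-k,0)$ splits, and $\mo(-w)$ occurs in it $\binom s{k-w}\binom{b-s}w$ times.
\end{lemma}
\begin{proof}
The cases $k=0,b$ are clear. Otherwise, intermediate cohomology of $\mo(n+s-k,n)$ would require $0\leq n<-s$ or $k-s\leq n<k-b$. Both are impossible, so the bundle splits. The multiplicities follow from the Pfaff--Saalsch\"utz identity
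\[\binom{n+s}k\binom{n+b-k}{b-k}=\sum_w\binom s{k-w}\binom{b-s}w\binom{n-w+b}b.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{blowup} and Horrocks' theorem we may assume $X\neq\p^2$. A type is now a sequence of even numbers $k_i=\mu_{i1}\leq b_i$. Put $k_0=k_a=0$ and $s_i=(k_{i-1}+k_{i+1})/2$. Then $e_{i1}=s_i-k_i$, and $0\leq s_i\leq b_i$ because $(b_i)$ is concave. By Lemma \ref{segre}, $\bigoplus\mg_\mu$ is the right side of \eqref{type}.

On a plane $\Pi\subset U$, extensions of split bundles are trivial and split bundles are rigid. So $\me|_{\Pi\times\{\epsilon\}}$ has this splitting type for $\epsilon=0$, and hence for general $\epsilon$. Apply Horrocks' theorem.
\end{proof}

\subsection{Hyperelliptic cases and $r\geq1$}
\begin{thm}\label{hyp}
In case (a) of Lemma \ref{cases}, $\mv_r$ splits for all $r$.
\end{thm}

The multiplicities are the coefficients of $(1-t)^{l+1}Z^r(t)$, given by \eqref{formula} with $a=2$ and $b_1=g+1$. This covers all the classes $2G+nF$ of positive genus in \cite{Y1}.

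\begin{proof}
We may assume $X\neq\p^2$ and $a=2$. Put $b=g+1$. Let $\A$ be the affine space of curves $w^2+h_1w+h_2=0$ in the total space of $\mo_{\p^1}(b)$. It is open in a linear system on $\mathbb F_b$, and its non-integral members have codimension $b\geq2$. The canonical class is negative on every component of these curves. So semistable sheaves with $\chi=0$ on them have $\mathrm{Ext}^2(\mf,\mf)=0$, and their moduli space has rational singularities. Let $M'\to\A$ be the component containing the Jacobians.

Scaling $w$ contracts $\A$ to the origin. A point over the origin is a rank two bundle $V$ on $\p^1$ with a nilpotent map $\phi:V\to V(b)$. If it is stable, then $\ker\phi\simeq\mo(-1-j)$ with $j\geq1$. It is then determined by a class in $H^1(\mo(-2j))$ and a non-zero section of $\mo(b-2j)$, modulo $\mathbb G_m$. This gives $b-1=g$ parameters. There is only one strictly semistable point over the origin. Hence all fibres of $M'$ have dimension $g$, and $M'\to\A$ is flat. As in Lemma \ref{basic}, the direct image $\mathcal H$ of $\z^r$ is a vector bundle on $\A$. It is $\mathbb G_m$-equivariant, so it is a graded free module.

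For an integral curve $C=\{f=0\}$ in $\ls$, put
\[w=x^{\alpha_2-\alpha_1}f_2y=-f_1-x^{\alpha_0-\alpha_1}f_0y^{-1}.\]
As sections of $\mo(bF)$, the two expressions have poles only on the disjoint sections $y=\infty$ and $y=0$ respectively. So $w$ is regular on $C$. It maps $C$ birationally onto the curve with
\[(h_1,h_2)=(f_1,\ x^{\alpha_0+\alpha_2-2\alpha_1}f_0f_2).\]
The arithmetic genera agree, so this map is an isomorphism.

The displayed formula defines a $\mathbb G_m$-equivariant morphism $H^0(L)\to\A$. The pull-back of $\mathcal H$ is a graded free module whose sheaf on $\ls$ agrees with $\mv_r$ outside codimension $2$. So the two agree everywhere.
\end{proof}

\subsection{Genus three and four cases and $r\geq1$}
\begin{thm}\label{low}
In case (b) of Lemma \ref{cases}, $\mv_r$ splits for all $r$.
\end{thm}
\begin{proof}
By Lemma \ref{blowup} we may assume that the curves are plane quartics or have bidegree $(3,3)$. The complement of the set $S$ of integral curves then has codimension $3$. So it is enough to filter $\mv_r|_S$ by line bundles. Let $D_\z=\{\theta=0\}$. By Theorem \ref{two} and the exact sequence
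\[0\to\mv_{r-1}\to\mv_r\to\pi_*(\z^r|_{D_\z})\to0,\]
it is enough to do this for the last term when $r\geq3$.

Let $\mathcal Z\to S$ be the relative Hilbert scheme of $g-1$ points. It is open in a projective bundle over $X^{[g-1]}$, so it is smooth. Put $\mn=\det N^{[g-1]}$. The Abel map $(C,Z)\mapsto N\otimes I_{Z/C}$ sends $\mathcal Z$ onto $D_\z|_S$. It pulls $\z$ back to $\mn$, up to a twist from $S$, and it is an isomorphism where $h^0=1$ \cite[\S5]{AK}. For $g=3$ this is everywhere. For $g=4$ the remaining $Z$ are those cut out by lines of the quadric, and they are contracted to two sections of $\pi$. So the hypersurface $D_\z|_S$ is normal, and we may work with $\mn^r$ on $\mathcal Z$.

Let $\p=|N|\simeq\p^{g-1}$, with hyperplane class $h$, and let
\[\mathcal Y=\{(C,Z,H)\in\mathcal Z\times\p:Z\subset H\},\qquad\gamma:\mathcal Y\to S\times\p.\]
This is the blow-up of $\mathcal Z$ along the degeneracy locus of $H^0(N)\otimes\mo\to N^{[g-1]}$, and $\mn=\mo(h+E)$ with $E$ the exceptional divisor. For $g=3$, $E$ is empty. For $g=4$ the centre is smooth of codimension $2$: on the chart where $y=c_0+c_1x+c_2x^2$ along $Z$, its ideal is $(c_1,c_2)$. In that case $E$ consists of two copies of $S\times\p^1\times\p^1$.

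We claim that $R\gamma_*\mn=\bigwedge^{g-1}\mathcal A$, where $\mathcal A$ has fibre $H^0(C\cap H,N)$. Locally on $S\times\p$, the scheme $C\cap H$ lies in a chart $\A^2$. There $\mathcal Y$ is cut out by a regular section of two copies of $\mo^{[g-1]}$ on $(\A^2)^{[g-1]}$. The Koszul resolution of $\mn$ is made of bundles $\mathcal Hom(\bigwedge^j\mo^{[g-1]},\bigwedge^k\mo^{[g-1]})$, and these have no higher cohomology \cite{Kr}. So the higher direct images vanish. The natural map $\bigwedge^{g-1}\mathcal A\to\gamma_*\mn$ is an isomorphism where $C\cap H$ is reduced except for at most one double point. This holds outside codimension $2$. Since $\gamma_*\mn$ is torsion-free, the claim follows.

The restriction sequence of $C\cap H\subset C$ gives
\[0\to T_\p(-1)\to\mathcal A\to\mo_S(-1)\boxtimes\Omega^1_\p\to0.\]
Hence $\gamma_*\mo(rh+E)$ is filtered by the bundles
\[\mo_S(-j)\boxtimes(\Omega^j_\p\otimes\Omega^j_\p)(j+r),\qquad0\leq j\leq g-1.\]
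For $r\geq3$ these have no higher cohomology on $\p$. For $j\leq2$ this is because $\Omega^j\otimes\Omega^j$ is $(2j+2)$-regular. For $j=3$ the bundle on $\p$ is $\mo(r-5)$. So the direct image of $\mo(rh+E)$ on $S$ is filtered by line bundles, and its higher direct images vanish.

Finally let $2\leq k\leq r$. On each component of $E$, the bundle $\mo(rh+kE)$ is the product of $\mo(r-k,r-k)$ and a line bundle from $S$. By induction on $k$, both properties hold for $\mo(rh+rE)=\mn^r$.
\end{proof}

\subsection{The remaining cases and large $r$}
\begin{thm}\label{large}
In case (c) of Lemma \ref{cases}, $\mv_r$ does not split for $r\gg0$.
\end{thm}

Together with Theorems \ref{hyp} and \ref{low}, this gives Statement 3 of Theorem \ref{main}.

Let $\Sigma$ be a subset of the base locus of a general pencil in $\ls$, and let $\Lambda_\Sigma$ be the linear system of curves through $\Sigma$. The monodromy of the base locus is the full symmetric group \cite[III.1]{ACGH}. So any $l-1$ base points are general points of $X$, and also of a general curve of the pencil. The members of $\Lambda_\Sigma$ which are non-integral, or singular at a point of $\Sigma$, miss the pencil. Hence they have codimension at least $2$. On the other members, an expression $D=D^0+\sum_{p\in\Sigma}a_pp$ with $D^0\in\mathrm{Pic}\,X$ defines a line bundle. We put $D^2=(D^0)^2-\sum a_p^2$.

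\begin{lemma}\label{pencil}
\begin{enumerate}
\item Let $D^1,\dots,D^r$ be such expressions of degree zero. Suppose that their sum is zero, or that $\Sigma$ is the whole base locus and their sum is a multiple of $L-\Sigma$. Then $\prod_j\theta(\mf(D^j))$ is a section of $\mv_r(n)$ on $\Lambda_\Sigma$, where $n=-\frac12\sum(D^j)^2$.
\item Let $N=A+A'$ with $A,A'$ nef, and let $0\leq v\leq\min(\chi(A),\chi(A'))$. Let $Z$ and $W$ consist of $\chi(A)-v$ and $\chi(A')-v$ general points. Evaluation at the line bundles $A|_C(W-Z)$ is a morphism
\[\xi:\mv_r|_{\Lambda_{Z\cup W}}\to\mo(-rv).\]
\item Suppose that $\mv_r$ splits and $n<rv$. Let $s$ be a section of $\mv_r(n)$ on a linear subspace through a point $C\in\Lambda_{Z\cup W}$. Then $\xi(s(C))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Statement 2 we have $\chi(A|_C)=\chi(A)-\chi(A')$, so $\chi(A|_C(W-Z))=0$. Also $\chi(A)+\chi(A')\leq g+1\leq l-1$. In Statement 1, $\bigotimes\z(\mf(D^j))$ and $\z^r$ are isomorphic locally on the base, as in Lemma \ref{prod}. Both constructions are defined outside codimension $2$, so they extend.

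We compute the twists on the pencil. Let $\tilde X$ be the blow-up of its base locus. Along the section of $\pi$ given by a line bundle $\mf$ on $\tilde X$, the degree of $\z$ is $-\chi(\tilde X,\mf)$. Riemann--Roch on $\tilde X$ now gives $n$ and $v$.

In Statement 3, $s$ extends to $\ls$. Then $\xi(s)$ is a section of $\mo(n-rv)$ on $\Lambda_{Z\cup W}$, so it is zero.
\end{proof}

Take $A,A'$ from Lemma \ref{cases} and $v=2$. Since $\mv_2$ splits, $\xi$ extends to a morphism $\tilde\xi:\mv_2\to\mo(-4)$ on $\ls$. Fix a general $C\in\ls$, and let $J=\mathrm{Pic}^{g-1}(C)$. For $\mathbf x,\mathbf y\in C^{(2)}$ put
\[s_{\mathbf x,\mathbf y}(\mf)=\theta(\mf(\mathbf x-\mathbf y))\,\theta(\mf(\mathbf y-\mathbf x)),\]
and let $V\subset H^0(J,\z^2)$ be the span of these sections.

\begin{lemma}\label{limit}
The functional $\tilde\xi|_V$ is non-zero. In $\p(V^\vee)$ it is not a limit of evaluations at points of $J$.
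\end{lemma}
\begin{proof}
A non-zero functional on $V$ defines a divisor on $C^{(2)}\times C^{(2)}$. Let $\Delta$ be the irreducible divisor where $\mathbf x$ and $\mathbf y$ have a common point. Let $\Gamma\subset C^{(2)}$ consist of those $\mathbf x$ for which $Z\cup\mathbf x$ lies on a member of $|A|$. The members through $Z$ form a general pencil, and $|A|$ is birational on $C$. So $\Gamma$ is an irreducible curve, again by monodromy.

\emph{Step 1: $\tilde\xi|_V\neq0$, and its divisor contains $\Delta$ and $\Gamma\times C^{(2)}$.}

At a general point of $\Delta$, Lemma \ref{pencil} extends $s_{\mathbf x,\mathbf y}$ to a section of $\mv_2(2)$ on a linear subspace. So $\tilde\xi$ kills it.

If $\mathbf x\cup\mathbf y$ consists of four general points of $X$, then $s_{\mathbf x,\mathbf y}$ extends to a section of $\mv_2(4)$ on $\Lambda_{\mathbf x\cup\mathbf y}$. Its image under $\tilde\xi$ is a constant. We may therefore compute it on any smooth curve $C'$ through $Z\cup W\cup\mathbf x\cup\mathbf y$. Suppose first that all these points are general. Since $h^1(A|_{C'})=\chi(A')=|W|+2$, the bundles $A|_{C'}(W-Z\pm(\mathbf x-\mathbf y))$ are acyclic. So the constant is non-zero. If instead $\mathbf x\in\Gamma$, then $A|_{C'}(W-Z-\mathbf x+\mathbf y)$ has a section, and the constant is zero.

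We must check that $C'$ exists in the second case. A general point of $\Gamma\times C^{(2)}$ gives a general member of the irreducible family of configurations in which $Z\cup\mathbf x$ lies on a smooth curve $R\in|A|$. In particular $\mathbf x\cup\mathbf y$ is general. By openness it is enough to find one such configuration which imposes independent conditions on $\ls$ and lies on a smooth curve. Take $C'$ and $R$ general. Then $C'\cap R$ imposes
\[h^0(L)-h^0(L-A)-1=\chi(A)+A.(A'-K)-2\geq\chi(A)\]
conditions. So we can take $Z\cup\mathbf x$ in $C'\cap R$, and $W\cup\mathbf y$ general on $C'$.

\emph{Step 2: limits of evaluations.}

Evaluation at a general $\mf\in J$ has divisor $D_\mf+D_\mf^t$. Here $D_\mf=\{\theta(\mf(\mathbf x-\mathbf y))=0\}$, and $D_\mf^t=D_{\omega_C\otimes\mf^{-1}}$ is its transpose. Suppose that $\tilde\xi|_V$ is the limit of evaluations along an arc tending to $\mf_0\in J$. Then its divisor is $D+D^t$, where $D$ is the limit of the $D_\mf$. Since $\Delta$ is symmetric, $D\geq\Delta$. After replacing $\mf$ by $\omega_C\otimes\mf^{-1}$ if necessary, we also have $D\geq\Gamma\times C^{(2)}$.

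Restrict to the curve $p\mapsto(p+p_0,\mathbf y)$, with $p_0$ and $\mathbf y$ general. There $D$ has class $\omega_C\otimes\mf_0^{-1}(\mathbf y-p_0)$, while $\Delta+\Gamma\times C^{(2)}$ has class $A|_C(\mathbf y-p_0)$. Hence $\omega_C\otimes\mf_0^{-1}\otimes A^{-1}$ is effective. Its degree is $\chi(A')-\chi(A)$. This is a contradiction, unless $C$ is a plane quintic and $\mf_0=\mo_C(1)$.

In that case $Z$ and $W$ are single points. Step 1 applies also with $W$ in place of $Z$. Let $\ell_{\mathbf x}$ be the equation of the line through $\mathbf x$. Outside $\Delta$, the bundle $\mo_C(1)(\mathbf x-\mathbf y)$ is a smooth point of the theta divisor, with conormal direction $\ell_{\mathbf x}\ell_{\mathbf y}\in H^0(\omega_C)$. These conics span $H^0(\omega_C)$. So outside $\Delta$ we have $D=\{\eta(\ell_{\mathbf x}\ell_{\mathbf y})=0\}$, where $\eta\in H^0(\omega_C)^\vee$ is the tangent direction of the arc. Since $D\geq\Gamma\times C^{(2)}$, the functional $\eta$ is evaluation at $Z$. Then $D+D^t$ does not contain $\{\ell_{\mathbf x}(W)=0\}$, a contradiction.
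\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By Lemma \ref{limit} there is a polynomial $P\in\mathrm{Sym}^kV$ which vanishes on $J$ but not at $\tilde\xi$. Since $\mv_2$ splits, Lemma \ref{pencil} lets us lift $V$ to $H^0(\ls,\mv_2(4))$. On the lifts $\tilde\xi$ is constant. So $P$ gives a section of $\mv_{2k}(4k)$ which vanishes at $C$, but is not killed by $\xi$ at a smooth curve $C'\in\Lambda_{Z\cup W}$.

Restrict this section to the line $T$ through $C$ and $C'$, and divide by the equation of the point $C$. We get a section $s$ of $\mv_{2k}(4k-1)|_T$ with $\xi(s(C'))\neq0$.

Write $r=2kq+\rho$ with $2\leq\rho\leq2k+1$. The bundle $\z^\rho$ is globally generated on $\mathrm{Pic}^{g-1}(C')$. So there is a section $s'$ of $\mv_\rho(n')|_T$ with $\xi(s'(C'))\neq0$, where $n'$ does not depend on $q$. Then $s^qs'$ is a section of $\mv_r(q(4k-1)+n')|_T$ which $\xi$ does not kill at $C'$. For large $q$ the twist is less than $2r$. By Statement 3 of Lemma \ref{pencil}, $\mv_r$ does not split.
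\end{proof}

\subsection{Large linear systems and $r\geq3$}
\begin{thm}\label{three}
There is an absolute constant $c$ such that $\mv_r$ does not split if $r\geq3$ and $L^2\geq c\,(-K.L)$.
\end{thm}

We use a numerical criterion. Let $C\in\ls$ be general.

\begin{lemma}\label{crit}
Let $N=A+A'$ with $A,A'$ nef and $\chi(A')\leq\chi(A)$. Let $B_1,\dots,B_r$ be nef classes with sum $kL$, $k\in\mathbb Z$. Suppose that
\[h^0(C,A'+B_j)\leq B_j.L\leq l-1\ \text{ for all }j,\qquad\sum_jB_j.(L-B_j)<2r\chi(A').\]
Then $\mv_r$ does not split.
\end{lemma}
\begin{proof}
In the base locus of a general pencil through $C$, choose subsets $S_j$ of size $B_j.L$ which together cover each point $k$ times. By Lemma \ref{pencil}, the expressions $S_j-B_j$ give a section $s$ of $\mv_r(n)$ on the pencil, with $n<r\chi(A')$.

Take $v=\chi(A')$, $W=\emptyset$, and $Z$ general on $C$. Each $S_j$ is general on $C$, so $(A'+B_j)|_C(-S_j)$ has no sections. By Serre duality $h^1((A-B_j)|_C(S_j))=0$. Hence $(A-B_j)|_C(S_j-Z)$ is acyclic, and $\xi(s(C))\neq0$. Apply Statement 3 of Lemma \ref{pencil}.
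\end{proof}

For example, $\mv_5$ does not split for plane sextics: take $A'=H$ and $B_j$ of degrees $1,1,1,1,2$. Likewise $\mv_3$ does not split in degree $20$: take $A'=8H$ and degrees $6,7,7$.

\begin{proof}[Proof of Theorem \ref{three}]
Put $k=\lfloor r/3\rfloor$ and $\alpha=k/r\in[\frac15,\frac13]$. Put $\beta=\sqrt{\alpha(1-\alpha)}+\eta$. For a fixed small $\eta>0$ we have, with margins independent of $r$,
\[\beta<\tfrac12,\qquad(\alpha+\beta)^2<2\alpha,\qquad\alpha(1-\alpha)<\beta^2.\]

Write $L$ and $N$ as non-negative combinations of a fixed finite set of generators of the nef monoid. By rounding the coefficients we obtain:
\begin{itemize}
\item nef classes $B_j$ with sum $kL$, at bounded distance from $\alpha L$;
\item nef classes $A'$ and $A''$, at bounded distance from $\beta L$ and $(\alpha+\beta)L$, such that $A=N-A'$ and $N-A''$ are nef.
\end{itemize}
Then $h^0(C,A'')=\chi(A'')$, and $A'+B_j-A''$ is bounded. So, up to errors $O(-K.L)$,
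\[\chi(A')=\tfrac12\beta^2L^2,\qquad\chi(A)=\tfrac12(1-\beta)^2L^2,\qquad l=\tfrac12L^2,\]
\[h^0(C,A'+B_j)=\tfrac12(\alpha+\beta)^2L^2,\qquad B_j.L=\alpha L^2,\qquad B_j^2=\alpha^2L^2.\]
There are only five surfaces $X$, so the implied constants are absolute. Hence Lemma \ref{crit} applies once $L^2/(-K.L)$ is large enough.
\end{proof}

\appendix
\section{Appendix}
Let $\p^b$, $b\geq2$, parametrize divisors $D$ of degree $b$ on $\p^1$, over a field of characteristic zero. Fix integers $\kappa,d,c$. Consider the regular functions of a nowhere vanishing section $z$ of $\mo(\kappa)|_D$. Let $\mq$ be the sheaf on $\p^b$ of those which contain only monomials $z^\lambda$ with $\sum\lambda_p=d$ and $\|\lambda\|\leq c$.

Let $\lambda$ have $\|\lambda\|=c$ and take the value $j$ exactly $\mu_j$ times. The proof of Statement 1 of Lemma \ref{poles} gives a morphism
\begin{equation}\label{lead}
\mq\to\sigma_*\mo((\tilde e_j)_j),\qquad s\mapsto c_\lambda\prod_{\lambda_p>\lambda_q}(x_p-x_q)^{\lambda_p-\lambda_q},
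\end{equation}
where $\sigma:\prod\p^{\mu_j}\to\p^b$ and $\tilde e_j=\sum_{j'}|j-j'|\mu_{j'}-j\kappa$.

\begin{lemma}\label{app}
If $|\kappa|<b$, then $H^1_*(\p^b,\mq)=0$.
\end{lemma}
\begin{proof}
Replacing $z$ by $z^{-1}$, we may assume $0\leq\kappa<b$. Multiplying by a power of $\prod z_p$, we may assume that all exponents are non-negative. Let $\mathcal W$ be the bundle with fibre $H^0(D,\mo(\kappa))$. It is an extension of $\mo(-1)^{b-\kappa-1}$ by $\mo^{\kappa+1}$, so $H^1_*(\mathrm{Sym}^d\mathcal W^\vee)=0$.

The conditions $\|\lambda\|\leq c$ define a finite filtration $\mq_c$ of $\mathrm{Sym}^d\mathcal W^\vee$, and $\mq$ is one of its terms. The kernel of the sum of the maps \eqref{lead} on $\mq_c$ is $\mq_{c-1}$. It is enough to show that this sum is surjective on $H^0_*$. Indeed, all the maps $H^1_*(\mq_{c-1})\to H^1_*(\mq_c)$ are then injective.

Fix $\mu$ with $\sum j\mu_j=d$ and $\sum j^2\mu_j=c$. Put
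\[k_j=\sum_{j'\geq j}\mu_{j'},\qquad s_j=\tilde e_j-\tilde e_{j-1}=b-2k_j-\kappa.\]
A section $\varphi_j$ of $\mo(n+s_j,n)$ on $\p^{k_j}\times\p^{b-k_j}$, for any $n$, gives a form
\[\sum_{|I|=k_j}\frac{\varphi_j(I,D-I)}{\prod_{p\in I,\,q\notin I}(x_p-x_q)}\prod_{p\in I}z_p.\]
This form is symmetric and has at most simple poles on the diagonals, so it is regular. As in Lemma \ref{prod}, the product of these forms over all $j\geq1$ with $k_j>0$ lies in $H^0_*(\mq_c)$. Its image is $\prod_j\varphi_j$ in the component $\mu$, and zero in the other components. So we must show that the products $\prod\varphi_j$ span each space $H^0(\prod\p^{\mu_j},\mo((E_j)_j))$, where $E_j=n+\tilde e_j$.

Let $j_-$ and $j_+$ be the least and greatest $j$ with $\mu_j>0$. Take $\varphi_j=1$ for $j\leq j_-$. If $j_-=j_+$, the image contains the generator $1$ and we are done. Otherwise we may assume $E_j\geq0$ for $j_-\leq j\leq j_+$, since $E_j$ is linear between consecutive indices with $\mu_j>0$.

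For $s\geq\mu_j$, the bundle $\mo(0,s)$ on $\p^{\mu_j}\times\p^k$ is $0$-regular with respect to $\mo(1,1)$. So for $E\geq0$ the multiplication
\begin{equation}\label{merge}
H^0(\p^{\mu_j+k},\mo(E))\otimes H^0(\p^k,\mo(s))\to H^0(\p^{\mu_j}\times\p^k,\mo(E,E+s))
\end{equation}
is onto. Since $s_{j+1}-s_j=2\mu_j$, the sequence $s_j+s_{j+1}$ is non-decreasing. Hence there is $j_0$ with $j_-<j_0\leq j_+$ such that
\[s_{j+1}\geq\mu_j\ \text{ for }j_0\leq j<j_+,\qquad-s_j\geq\mu_j\ \text{ for }j_-<j<j_0.\]
Apply \eqref{merge} repeatedly from $j_+$ downwards, using $\varphi_j\in H^0(\mo(s_j,0))$ for $j>j_0$. Apply it also from $j_-$ upwards, using $\varphi_j\in H^0(\mo(0,-s_j))$ for $j_-<j<j_0$. We are left with the sections of $\mo(E_{j_0},E_{j_0-1})$ on $\p^{k_{j_0}}\times\p^{b-k_{j_0}}$, and each of these is an allowed $\varphi_{j_0}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), 1--12.
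\bibitem{AK} A. Altman, S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.
\bibitem{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.
\bibitem{Ca} I. Cavey, \emph{Verlinde series for Hirzebruch surfaces}, arXiv:2405.00206.
\bibitem{Go} L. G\"ottsche, \emph{Verlinde-type formulas for rational surfaces}, arXiv:1609.07327.
\bibitem{GY} L. G\"ottsche, Y. Yuan, \emph{Generating functions for K-theoretic Donaldson invariants and Le Potier's strange duality}, arXiv:1512.06648.
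\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2).
\bibitem{GP} S. Gukov, D. Pei, \emph{Equivariant Verlinde formula from fivebranes and vortices}, Comm. Math. Phys. 355 (2017), 1--50.
\bibitem{Kh} M. Khovanov, \emph{Coherent sheaves on projective spaces and a lifting of the integral form of the Cartan subalgebra for quantum sl(2)}, arXiv:2608.09711.
\bibitem{KR} A. N. Kirillov, N. Yu. Reshetikhin, \emph{The Bethe ansatz and the combinatorics of Young tableaux}, J. Soviet Math. 41 (1988), 925--955.
\bibitem{Kr} A. Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018), 461--486.
\bibitem{MS} D. Maulik, J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. 27 (2023); arXiv:2012.06627.
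\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Birkh\"auser, 1980.
\bibitem{PP} C. Pauly, E. Previato, \emph{Singularities of $2\Theta$-divisors in the Jacobian}, Bull. Soc. Math. France 129 (2001), 449--485.
\bibitem{Y1} Y. Yuan, \emph{Determinant line bundles on moduli spaces of pure sheaves on rational surfaces and Strange Duality}, Asian J. Math. 16 (2012); arXiv:1005.3201.
\bibitem{Y2} Y. Yuan, \emph{Moduli spaces of 1-dimensional semi-stable sheaves and Strange duality on $\p^2$}, arXiv:1504.06689.
\bibitem{Y3} Y. Yuan, \emph{Strange duality on $\p^2$ via quiver representations}, arXiv:1807.09172.
\end{thebibliography}
\end{document}
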